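\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tth}{\tilde\theta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Sequential design without an indifference zone]{Bayesian sequential design and testing without an indifference zone}
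\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62L05, 62L10; Secondary 60G40, 62C10}
\keywords{Sequential design of experiments; composite hypotheses; general priors; optimal stopping; best-arm identification}

\begin{document}

\begin{abstract}
We consider Chernoff's problem of choosing experiments sequentially, stopping, and deciding between composite hypotheses, in a regular multi-parameter model with a cost $c$ per observation and no indifference zone. For every prior and every bounded loss, the Bayes risk is shown to be comparable to a geometric covering functional, with constants depending only on the model. We then find its exact first-order behaviour as $c\to0$ for tests about the sign of a smooth function of the parameter, allowing an arbitrary prior distribution for this function. There are exactly two regimes. If the reciprocal of Chernoff's information number is integrable, the classical $c\log(1/c)$ formula holds. Otherwise, the Bayes risk is asymptotic to an integral, over the boundary between the hypotheses, of the value of a one-dimensional Brownian testing problem in which the cost is multiplied by Elfving's optimal variance. For continuous prior densities, this is a universal constant times $\sqrt c$ times an anisotropic perimeter. In particular, we obtain the exact asymptotic sample complexity of Bayesian best-arm identification.
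\end{abstract}

\maketitle

\section{Introduction}

A central problem of Sequential Analysis is the sequential design of experiments. A parameter $\theta\in\R^d$ is drawn from a prior distribution $\mu$. At each step, a statistician either pays $c>0$ to perform one of several available experiments, or stops and declares which of several hypotheses about $\theta$ is true. A wrong declaration is penalised, and the smallest attainable expected total cost $V(c)$ is called the Bayes risk. One would like to know how large $V(c)$ is, and how to attain it, when observations are cheap.

The problem was introduced by Chernoff \cite{C59} and developed in \cite{A} and \cite{KS}. When the hypotheses are separated by an indifference zone, $V(c)$ is asymptotic to $c\log(1/c)$ times the prior mean of $1/J(\theta)$, where $J$ is a max-min of Kullback--Leibler numbers. When the hypotheses touch, this mean is typically infinite, and the theory gives neither the order of the risk nor an optimal procedure. The prototype of that situation, testing the sign of the drift of a Brownian motion, was studied for normal priors by Chernoff \cite{C61} and Bather \cite{B}. Ekstr\"om and Vaicenavicius \cite{EV} treated the prototype for a general prior and the $0$-$1$ loss, showing that the optimal test has two continuous monotone boundaries which solve a pair of integral equations.

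Outside the Brownian model, exact asymptotics for touching hypotheses were found by Bickel and Yahav \cite{BY} and Lai \cite{L88,L97} in one-parameter exponential families, for prior densities that are continuous or behave like a power. Multivariate exponential families are considered in \cite{LZ}. In these works there is no choice of experiment. Problems with such a choice have been solved exactly in certain linear Gaussian models with normal priors, see \cite{FSS} and \cite{LMS}, and a minimax problem with two treatments is solved in \cite{Ad}. Recently, the Bayesian problem of identifying the best of several arms has attracted attention. For normal priors, its sample complexity was found up to a logarithm in \cite{JKY} and up to a constant in \cite{HHT}. Russo and Pacchiano \cite{RP} prove a lower bound for every prior, and match it up to a constant when the prior mass near a tie follows a power law and is comparable on the two sides. They defer exact constants to later work, and list sharp constants for general priors as an open problem.

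Can the sequential design problem be solved without an indifference zone, and for a general prior? In this article we give two answers, both valid in any regular parametric model.

The first answer determines the order of the risk in complete generality. Theorem~\ref{T:cover} shows that, for every prior, every bounded loss and every $c$, the Bayes risk is within a constant factor of the cheapest cover of the parameter set by dyadic cubes, where each cube has an explicit price. It yields, for example, the rate $c^{k/(k+2)}$ for choosing between nested models whose dimensions differ by $k$, as well as the rates for fractal boundaries and for priors that vanish at different speeds on the two sides of a boundary.

The second answer is exact. Suppose that the hypotheses concern the sign of a smooth function $\psi(\theta)$, and that the prior varies continuously along the surface $M=\{\psi=0\}$ but has an \emph{arbitrary} profile $\nu$ across it. Let $v(c)$ be the Bayes risk of the Brownian problem with prior $\nu$. Then, by Theorem~\ref{T:dichotomy},
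\[
V(c)\sim
\begin{cases}
\displaystyle c\log(1/c)\int \frac{\mu(\vd\theta)}{J(\theta)} & \text{if this integral is finite},\\[3mm]
\displaystyle \int_M v\big(c\,\sigma^2(x)\big)f(x)\,\cS(\vd x) & \text{otherwise}.
\end{cases}
\]
Here $f$ is the weight of the prior along $M$, $\cS$ is the surface measure, and $\sigma^2(x)$ is the smallest asymptotic variance with which $\psi$ can be estimated at $x$ under any design. Thus, whenever the classical formula fails, the problem of \cite{EV} takes over, and the model, the nuisance parameters and the experiments enter only through $\sigma$. For a continuous prior density, the $0$-$1$ loss and any number of hypotheses, we obtain $V(c)\sim K\sqrt c\,\Per$, where $K$ is a universal constant and $\Per$ is a weighted perimeter of the partition into hypotheses.

The main technical obstacle is that a general prior has no natural scale. Many scales may contribute to the risk, and the error probabilities involved may be arbitrarily small, so weak convergence to a limit experiment is not sufficient. We use instead two simulations, one in each direction between the model and a Brownian motion, whose errors are \emph{multiplicative} and summable over all scales. They refine three classical devices: Le Cam's one-step estimator and Gaussian approximation \cite{LC86}, Stein's least favourable direction \cite{St}, and Elfving's duality \cite{El}. For the covering formula, the key observation is that the likelihood function at a stopping time defines a Whitney decomposition of the parameter set whose average price is controlled by Wald's identities.

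Some restrictions remain. There are finitely many experiments, and the parameter set is compact except in the last section. The constants in the covering formula depend on the model, and so on its dimension. Outside the logarithmic regime, exact constants are obtained only for boundaries of codimension one.

In Section~\ref{S:form}, the problem is formulated and two auxiliary estimates are given. Section~\ref{S:general} contains the results that hold for every prior. The two simulations are constructed in Section~\ref{S:compare} and used in Section~\ref{S:exact} to derive the exact asymptotics. Section~\ref{S:normal} treats the selection of the best of several normal populations.

\section{Problem formulation and localisation}\label{S:form}

Let $\Theta\subset\R^d$ be compact and convex with non-empty interior, and let $\mathcal U$ be a finite set of experiments. Under $\P_\theta$, the experiment $u$ returns a new independent observation with a positive density $p_\theta(u,\cdot)$ with respect to a $\sigma$-finite measure on a standard Borel space. We write $\ell_\theta=\log p_\theta$, denote by $I_u(\theta)$ the Fisher information matrix of $u$, and assume the following.
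\begin{itemize}
\item[(A1)] The map $\theta\mapsto\ell_\theta(u,y)$ is $C^3$ on an open set $O\supset\Theta$. Its derivatives of orders $1,2,3$ are bounded in norm by a function $h(u,y)\geq1$, and $\sup_{\theta\in O,\,u\in\mathcal U}\E_\theta[e^{bh(u,Y)}]<\infty$ for some $b>0$.
\item[(A2)] Any two distinct points of $\Theta$ give different laws to some experiment, and $\sum_uI_u$ is positive definite on $\Theta$.
\end{itemize}
Condition (A1) justifies differentiation under the integral sign. It holds, for instance, in smoothly parametrised regular exponential families. The individual matrices $I_u$ may be singular.

Let $\mathcal A$ be a finite set of decisions and $L:\Theta\times\mathcal A\to[0,1]$ a Borel loss function. A \emph{procedure} consists of a rule choosing each experiment $u_i$ from the past, a stopping time $\tau\geq0$, and a terminal decision $D$. Randomisation is allowed. The observations are denoted by $Y_i$. The risk function of a procedure and the Bayes risk are
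\[
R(\theta)=\E_\theta[L(\theta,D)+c\tau],\qquad V(c)=V_\mu(c)=\inf\int R\ud\mu ,
\]
where the infimum is over all procedures. We allow $\mu$ to be any finite measure. Clearly, $V_\mu$ is monotone, homogeneous and superadditive in $\mu$, and
\begin{equation}\label{E:scale}
V(c)\leq V(\lambda c)\leq\lambda V(c)\qquad\text{for }\lambda\geq1.
\end{equation}
By Markov's inequality, forcing a procedure to stop by time $\lceil1/(\eta c)\rceil$ multiplies its risk function by at most $1+\eta$. We call this \emph{truncation}.

Throughout, $\Lambda:=\log(1/c)$, and $c\leq1/e$ wherever $\Lambda$ appears. The letter $C$ denotes constants that do not depend on $c$ and may change from line to line. The first lemma is classical, compare \cite{LC73} and \cite{Bi}.

\begin{lemma}\label{L:pilot}
There are a constant $C_0$ and estimators $\tth_n$, based on $n\geq1$ observations and taking finitely many values in $\Theta$, such that
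\[
\P_\theta\big(\sqrt n\,|\tth_n-\theta|\geq x\big)\leq C_0e^{-x^2/C_0}\qquad(\theta\in\Theta,\ x\geq0).
\]
\end{lemma}

\begin{proof}
Choose the experiments uniformly at random, and let $q_\theta$ be the density of $(u,Y)$. Taylor's formula, (A2) and compactness give $\int\sqrt{q_\theta q_{\theta'}}\leq e^{-b|\theta-\theta'|^2}$ on $\Theta^2$ for some $b>0$, and $\E_\theta[q_\theta/q_{\theta'}]\leq1+C|\theta-\theta'|^2$ for small $|\theta-\theta'|$. Since $\Theta$ is bounded, we may take $n$ large. Let $\tth_n$ maximise the likelihood over a maximal $n^{-1/2}$-separated subset of $\Theta$. Let $\theta^*$ be a point of this net nearest to $\theta$, and put $Z_{\theta'}=\prod_{i\leq n}(q_{\theta'}/q_\theta)(u_i,Y_i)$. On the event in question, either $Z_{\theta^*}\leq e^{-bx^2/2}$, or $Z_{\theta'}\geq e^{-bx^2/2}$ at some point of the net with $\sqrt n|\theta'-\theta|\geq x$. By Markov's inequality for $1/Z_{\theta^*}$ and $Z_{\theta'}^{1/2}$, the probability is at most
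\[
Ce^{-bx^2/2}+e^{bx^2/4}\sum_{\theta'}e^{-bn|\theta'-\theta|^2}\leq Ce^{-bx^2/4}.\qedhere
\]
\end{proof}

We refer to $\tth_n$ as a \emph{pilot estimate}. For a function $\chi$ on $\R^d$, write $\chi^\eta(\theta)=\sup\{\chi(\theta'):|\theta'-\theta|\leq\eta\}$.

\begin{lemma}\label{L:local}
Let $\chi_0,\dots,\chi_m\geq0$ be continuous with sum $1$ on $\Theta$, and let $\eta>0$. Then
\[
\sum_jV_{\chi_j\mu}(c)\leq V_\mu(c)\leq(1+\eta)\sum_jV_{\chi_j^\eta\mu}(c)+Cc\Lambda .
\]
\end{lemma}

\begin{proof}
The first inequality is superadditivity. For the second, use $C\Lambda$ observations to obtain a pilot estimate with $\P_\theta(|\tth-\theta|>\eta)\leq c$. With probability $\chi_j(\tth)$, run on fresh data the truncation of a procedure whose integrated risk under $\chi_j^\eta\mu$ is within $c$ of the optimum. If $R_j$ is the risk function of this truncation, the resulting risk is at most $\sum_j\chi_j^\eta(\theta)R_j(\theta)+Cc\Lambda$.
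\end{proof}

\section{The Bayes risk for an arbitrary prior}\label{S:general}

In this section, nothing further is assumed about $\mu$ or $L$.

\subsection{A covering formula}

After an affine change of coordinates, we may assume in this subsection that $\Theta\subset[0,1)^d$. By a \emph{cube} we mean a half-open dyadic subcube of $[0,1)^d$ that meets $\Theta$. A \emph{cover} is a family of disjoint cubes whose union contains $\Theta$. For a cube $Q$ of side $r_Q$, put
\[
t_Q=r_Q^{-2}-1,\qquad \kappa_Q(\theta)=\exp\big(-t_Q\dist(\theta,Q)^2\big),
\]
and define two prices,
\begin{align*}
F(Q)&=ct_Q\int\kappa_Q\ud\mu+\min_{a}\int L(\theta,a)\kappa_Q(\theta)\,\mu(\vd\theta),\\
F^\circ(Q)&=ct_Q\,\mu(Q)+\min_{a}\int L(\theta,a)\kappa_Q(\theta)\,\mu(\vd\theta).
\end{align*}
Let $\Gamma(c)$ and $\Gamma^\circ(c)$ be the infima of $\sum_{Q\in\cP}F(Q)$ and $\sum_{Q\in\cP}F^\circ(Q)$ over all covers $\cP$. Neither quantity involves the statistical model, and $\Gamma^\circ\leq\Gamma$.

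If $\varrho:\Theta\to(0,1]$ is $1$-Lipschitz, its \emph{Whitney cover} consists of the maximal cubes with $r_Q\leq\frac14\inf_{Q\cap\Theta}\varrho$. Since the parent of such a cube violates this inequality,
\begin{equation}\label{E:whitney}
4r_Q\leq\varrho\leq(8+2\sqrt d)\,r_Q\qquad\text{on }Q\cap\Theta .
\end{equation}

\begin{theorem}\label{T:cover}
There is a constant $C$, depending only on the model, such that
\[
C^{-1}\Gamma(c)\leq V(c)\leq C\,\Gamma^\circ(c)
\]
for every $c>0$, every prior $\mu$, every decision set $\mathcal A$ and every loss $L$.
\end{theorem}

\begin{proof}
\noindent\underline{Upper bound.} Fix a cover $\cP$ and minimising decisions $a_Q$. If $\cP=\{[0,1)^d\}$, stop immediately. Otherwise, fix an integer $A\geq4C_0$, and at stage $k=1,2,\dots$ compute a pilot estimate $\tth$ from $A4^k$ fresh observations. If some $Q\in\cP$ satisfies $r_Q\geq2^{-k}$ and $\dist(\tth,Q)\leq r_Q$, select one such cube, stop, and decide $a_Q$.

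Let $Q\in\cP$ have side $2^{-j}$. If $\theta\in Q$, then a stage $k\geq j$ fails to stop with probability at most $C_0\exp(-4^{k-j})$, so $\E_\theta[\tau]\leq Ct_Q$. If $\delta:=\dist(\theta,Q)\geq2r_Q$, then $Q$ can be selected only if the estimate errs by at least $\delta/2$ at some stage $k\geq j$. This has probability at most
\[
\sum_{k\geq j}C_0\exp(-4^k\delta^2)\leq C\kappa_Q(\theta).
\]
The bound $C\kappa_Q(\theta)$ is trivial if $\delta<2r_Q$. Hence $\int R\ud\mu\leq C\sum_{Q\in\cP}F^\circ(Q)$.

\smallskip
\noindent\underline{Lower bound.} It suffices to consider procedures with bounded $\tau$. Fix $\theta_0\in\Theta$, and a point $x_Q\in Q\cap\Theta$ for each cube. Define
\[
Z_\theta=e^{\cL(\theta)}=\prod_{i\leq\tau}\frac{p_\theta}{p_{\theta_0}}(u_i,Y_i),\qquad
H=\sum_{i\leq\tau}h(u_i,Y_i),\qquad T(\theta)=|\nabla\cL(\theta)|^2+H .
\]
Under $\P_\theta$, the score $\nabla\cL(\theta)$ is a stopped martingale, so Wald's identities give
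\begin{equation}\label{E:wald}
\E_\theta[T(\theta)]\leq C\,\E_\theta[\tau].
\end{equation}

We now attach a cover $\cP$ to each outcome. If $\tau=0$, let $\cP=\{[0,1)^d\}$. If $\tau\geq1$, put $\varrho=T^{-1/2}\leq1$. The function $\sqrt T$ is $H$-Lipschitz on $\Theta$ and $H\leq T$ everywhere, so
\begin{equation}\label{E:ratio}
\max\left\{\frac{\varrho(\theta)}{\varrho(x)},\frac{\varrho(x)}{\varrho(\theta)}\right\}\leq1+\frac{|\theta-x|}{\varrho(x)}\qquad(\theta,x\in\Theta).
\end{equation}
In particular, $\varrho$ is $1$-Lipschitz, and we let $\cP$ be its Whitney cover.

Suppose $\tau\geq1$, fix $\theta\in\Theta$, and write $\xi_Q=\dist(\theta,Q)/r_Q$ for $Q\in\cP$. By Taylor's formula at $x_Q$ and \eqref{E:whitney},
\begin{equation}\label{E:harnack}
|\cL(\theta)-\cL(x_Q)|\leq\tfrac12+T(x_Q)|\theta-x_Q|^2\leq C+\xi_Q^2/8 .
\end{equation}
As $\kappa_Q(\theta)\leq\exp(-3\xi_Q^2/4)$, it follows that $Z_{x_Q}\kappa_Q(\theta)\leq CZ_\theta\exp(-\xi_Q^2/2)$. By \eqref{E:whitney} and \eqref{E:ratio}, the numbers $r_Q$ and $\varrho(\theta)$ agree up to a factor $C(1+\xi_Q)$. Therefore $t_Q\leq C(1+\xi_Q)^2T(\theta)$. Moreover, for $m\geq2$, the cubes of $\cP$ with $\xi_Q\leq m$ have at most $C\log m$ different sizes, and there are at most $Cm^d$ of each size. Summing, we obtain
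\[
\sum_{Q\in\cP}Z_{x_Q}\big(L(\theta,D)+ct_Q\big)\kappa_Q(\theta)\leq CZ_\theta\big(L(\theta,D)+cT(\theta)\big),
\]
which also holds if $\tau=0$. Put $w_Q=\E_{\theta_0}[Z_{x_Q};Q\in\cP]$. Integrating against $\mu$, taking expectations under $\P_{\theta_0}$ and using \eqref{E:wald} yields
\begin{equation}\label{E:fractional}
\sum_Qw_QF(Q)\leq C\int R\ud\mu .
\end{equation}
On the other hand, \eqref{E:harnack} for the cube of $\cP$ containing $\theta$ shows that, for a constant $b>0$,
\[
\sum_{Q\ni\theta}w_Q\geq b\,\E_{\theta_0}[Z_\theta]=b\qquad\text{for every }\theta\in\Theta .
\]
Let $U$ be uniform on $(0,b)$. The maximal cubes $Q$ with $\sum_{Q'\supseteq Q}w_{Q'}>U$ then form a cover, and a given cube $Q$ belongs to it with probability at most $w_Q/b$. Hence $\Gamma(c)\leq b^{-1}\sum_Qw_QF(Q)$, and \eqref{E:fractional} completes the proof.
\end{proof}

To illustrate the formula, consider two complementary hypotheses and the $0$-$1$ loss. Let $\mu_0,\mu_1$ be the restrictions of $\mu$ to the hypotheses and $E_0,E_1$ their supports. Put $\Sigma=E_0\cap E_1$ and $\delta=\dist(\cdot,\Sigma)$, and write $B(x,r)$ for a closed ball.

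\begin{corollary}\label{C:rates}
Suppose that $\delta(\theta_0)+\delta(\theta_1)\leq C|\theta_0-\theta_1|$ for $\theta_i\in E_i$, and that there is a probability measure $\lambda$ on $\Sigma$ with
\[
\mu_i(B(x,r))\asymp r^{k_i}\lambda(B(x,r))\qquad(x\in\Sigma,\ 0<r\leq\sqrt d,\ i=0,1),
\]
where $0\leq k_0<2$, $k_1\geq k_0$ and $k_1>0$. Then $V(c)\asymp c^{k_1/(2+k_1-k_0)}$ as $c\to0$.
\end{corollary}

\begin{proof}
Define $r$ by $cr^{k_0-2}=r^{k_1}$, so that the claim is $V(c)\asymp r^{k_1}$. If a cube $Q$ contains a point $x\in\Sigma$, then $\kappa_Q\geq e^{-d}$ on $B(x,\sqrt d\,r_Q)\supseteq Q$. Thus
\[
F(Q)\geq C^{-1}\lambda(Q)\big(ct_Qr_Q^{k_0}+r_Q^{k_1}\big)\geq C^{-1}\lambda(Q)\,r^{k_1},
\]
and summing over a cover gives the lower bound.

For the upper bound, cover $\{\delta\leq x\}$ by balls of radius $3x$ centred in $\Sigma$ with bounded overlap. This shows that $\mu_i(\delta\leq x)\leq Cx^{k_i}$. Choose $\gamma\in(0,1)$ with $k_0<2(1-\gamma)$, and take the Whitney cover of $\varrho=r^\gamma(r+\delta)^{1-\gamma}$. Summing over dyadic values of $\delta/r$, we get
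\begin{equation}\label{E:time}
\sum_Qt_Q\mu_i(Q)\leq C\int\varrho^{-2}\ud\mu_i\leq Cr^{k-2}\quad\text{if }0\leq k\leq k_i\text{ and }k<2(1-\gamma).
\end{equation}
Give a cube the decision $0$ if it meets $\{x:\dist(x,E_0)\leq r+\dist(x,E_1)\}$, and the decision $1$ otherwise.

Let $\theta\in E_i$, let $Q$ have the decision $1-i$, and put $\zeta=\dist(\theta,Q)/r$. Then $\dist(\theta,E_{1-i})\leq C(r+r\zeta+r_Q)$. By the first assumption, the same bound holds for $\delta(\theta)$, and hence for $\delta$ on $Q$. In view of \eqref{E:whitney}, this gives
\[
r/C\leq r_Q\leq Cr(1+\zeta)^{1-\gamma},\qquad\delta(\theta)\leq Cr(1+\zeta).
\]
So $\kappa_Q(\theta)\leq C\exp(-\zeta^{2\gamma}/C)$, and at most $Cm^d$ of these cubes have $\zeta\leq m$ when $m\geq1$. Their weights $\kappa_Q(\theta)$ therefore add up to at most $C\exp(-(\delta(\theta)/r)^{2\gamma}/C)$, whose $\mu_i$-integral is at most $Cr^{k_i}$. Together with \eqref{E:time}, this settles the case $k_0=k_1$.

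If $k_0<k_1$, only the loss term under $\mu_0$ is too large. The cubes with decision $1$ lie at distance at least $r$ from $E_0$. Subdivide each of them into cubes whose side is smaller by a dyadic factor $N\asymp\log(1/r)$. Their total weight at a point of $E_0$ drops to $CN^de^{-N^2/C}=o(r^{k_1})$. They carry no $\mu_0$-mass, so by \eqref{E:time} with $i=1$ and some $k>k_0$, their sampling term is at most $CN^2cr^{k-2}=o(r^{k_1})$.
\end{proof}

\begin{example}
If $\mu_0$ is uniform on an affine section of codimension $k$ through the interior of $\Theta$, and $\mu_1$ is uniform on the rest of $\Theta$, then $(k_0,k_1)=(0,k)$ and $V(c)\asymp c^{k/(k+2)}$. If $\mu$ is uniform on a square and one hypothesis is a von Koch snowflake inside it, then $k_0=k_1=2-\log4/\log3$ and $V(c)\asymp c^{1-\log2/\log3}$. No logarithmic factors appear.
\end{example}

\subsection{The logarithmic regime}

Next we show that the formula of Chernoff and of Kiefer and Sacks holds for every prior, with both sides possibly infinite. Let $\Theta_a$ be the support of the measure $L(\cdot,a)\mu$. If one of these sets is empty, then $V=0$, and we exclude this case. With $\KL_u(\theta,\theta')=\E_\theta[(\ell_\theta-\ell_{\theta'})(u,Y)]$, define
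\begin{equation}\label{E:J}
J(\theta)=\max_{a}\,\max_w\,\min_{\theta'\in\Theta_a}\sum_uw_u\KL_u(\theta,\theta'),
\end{equation}
where $w$ ranges over the probability vectors on $\mathcal U$. By (A1), $J$ is continuous, and $J\leq C\Delta^2$ with $\Delta(\theta)=\max_a\dist(\theta,\Theta_a)$. The two-stage scheme in the proof below follows \cite{KS}.

\begin{theorem}\label{T:log}
For every prior, $\displaystyle\lim_{c\to0}\frac{V(c)}{c\Lambda}=\int\frac{\vd\mu}{J}\in(0,\infty]$.
\end{theorem}

\begin{proof}
\noindent\underline{Lower bound.} It suffices to consider procedures with $\int R\ud\mu=O(c\Lambda)$ along a sequence $c\to0$. Fix $\theta$, $\gamma>J(\theta)$, $\ep\in(0,1)$ and $a\in\mathcal A$. By the minimax theorem, some probability measure $\lambda$ on $\Theta_a$ satisfies $\max_u\int\KL_u(\theta,\theta')\lambda(\vd\theta')<\gamma$. By continuity, we may take $\lambda\leq CL(\cdot,a)\mu$. Let $n=\lfloor(1-\ep)\Lambda/\gamma\rfloor$, continue sampling arbitrarily after $\tau$, and let $Z$ be the likelihood ratio of $\P_\lambda=\int\P_{\theta'}\lambda(\vd\theta')$ to $\P_\theta$ after $n$ steps. By Jensen's inequality,
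\[
\log Z\geq\sum_{i\leq n}\int(\ell_{\theta'}-\ell_\theta)(u_i,Y_i)\,\lambda(\vd\theta').
\]
The terms have bounded conditional variances, so $\P_\theta(Z\geq e^{-n\gamma})\to1$. Therefore
\[
\P_\theta(\tau\leq n,\,D=a)\leq e^{n\gamma}\,\P_\lambda(D=a)+o(1)\leq Cc^\ep\Lambda+o(1)\to0 .
\]
Summing over $a$ gives $\liminf\E_\theta[\tau]/\Lambda\geq1/J(\theta)$, and Fatou's lemma applies.

\smallskip
\noindent\underline{Upper bound.} Suppose that the integral is finite. We first describe a crude procedure. At stage $k=0,\dots,\lceil\log_4(1/c)\rceil$, compute a pilot estimate $\tth$ from $\lceil2C_04^k\Lambda\rceil$ fresh observations, and stop with the decision $a$ if $\dist(\tth,\Theta_a)\geq2^{-k}$. Stop in any case after the last stage. Outside an event of probability $O(c^2\Lambda)$, the error at each stage $k$ is less than $2^{-k}$. The stopping criterion is then met only for decisions with $\theta\notin\Theta_a$, and it is met as soon as $2^{1-k}\leq\Delta(\theta)$. Since $\tau\leq C\Lambda/c$ always, we get $\E_\theta[\tau]\leq C\Lambda/J(\theta)$. The integrated loss is at most $O(c^2\Lambda)+\mu(\Delta\leq2\sqrt c)=O(c)$.

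Now fix $\ep\in(0,1)$ and compute a pilot estimate $\tth$ from $\lceil\sqrt\Lambda\rceil$ observations. If $J(\tth)\geq\ep$, take $(a,w)$ attaining $J(\tth)$, perform $\lceil(1+\ep)\Lambda/J(\tth)\rceil$ experiments drawn independently from $w$, and stop with the decision $a$ provided that
\[
\max_{\theta'\in\Theta_a}\prod_i\frac{p_{\theta'}}{p_{\tth}}(u_i,Y_i)\leq c .
\]
In all other cases, run the crude procedure. Given $\tth$, the displayed event has probability at most $c$ under any $\theta'\in\Theta_a$, so the integrated loss is still $O(c)$. If $J(\theta)>\ep$, then by the consistency of $\tth$ and the uniform law of large numbers, the crude procedure is needed with $\P_\theta$-probability tending to $0$. Hence $\limsup\E_\theta[\tau]/\Lambda\leq(1+\ep)/J(\theta)$ for such $\theta$. For all $\theta$ we have $\E_\theta[\tau]/\Lambda\leq C/\ep+C/J(\theta)$, with $C$ independent of $\ep$. By dominated convergence,
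\[
\limsup_{c\to0}\frac{V(c)}{c\Lambda}\leq(1+\ep)\int\frac{\vd\mu}J+2C\int_{\{J\leq\ep\}}\frac{\vd\mu}J,
\]
and we let $\ep\to0$.
\end{proof}

\section{Comparison with the Brownian problem}\label{S:compare}

Let $\psi\in C^3(O)$ have a non-vanishing gradient on $M=\{\theta\in\Theta:\psi(\theta)=0\}$. Suppose that the loss has the form $L(\theta,a)=L_0(\psi(\theta),a)$, where $L_0$ takes values in $[0,1]$. In the \emph{Brownian problem}, one observes
\[
X_t=st+W_t
\]
with an unknown drift $s\in\R$, and the loss is $L_0(s,a)$. A Brownian procedure is a possibly randomised stopping time together with a decision. In this section we compare the risk functions attainable in the two problems. No prior is involved.

\subsection{The Elfving norm}

For $x\in\Theta$ and $n\in\R^d$, define
\[
\|n\|_x=\max\{n\cdot z:\ z^TI_u(x)z\leq1\text{ for all }u\in\mathcal U\},\qquad\sigma(x)=\|\nabla\psi(x)\|_x .
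\]
By (A2), $\|\cdot\|_x$ is a norm depending continuously on $x$. For a probability vector $w$, let $I_w=\sum_uw_uI_u$. If all $w_u>0$, let $\sigma_w^2=\nabla\psi^TI_w^{-1}\nabla\psi$. We need Elfving's duality \cite{El} in the form
\begin{equation}\label{E:elfving}
\sigma^{-2}=\min_{z:\,\nabla\psi\cdot z=1}\ \max_u\,z^TI_uz=\sup_{w>0}\sigma_w^{-2}\qquad\text{on }M .
\end{equation}
The first equality is homogeneity. By the minimax theorem, the middle term is the maximum over $w$ of $\inf_zz^TI_wz$. This concave function of $w$ equals $\sigma_w^{-2}$ for positive $w$, which gives the second equality.

Fix a point $x_0\in M$ in the interior of $\Theta$, and write
\[
R^B(s)=\E_s\big[L_0(s,D)+c\,\sigma^2(x_0)\,\tau\big]
\]
for the risk function of a Brownian procedure. Replacing $\psi$ by $\lambda\psi$ multiplies $\sigma$ by $\lambda$ and, by Brownian scaling, divides Brownian stopping times by $\lambda^2$. We may therefore normalise $\sigma(x_0)$ as we please.

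Both proofs below use a small parameter $\eta>0$. In both, we normalise so that $\sigma^2(x_0)=1+O(\eta)$, which allows us to replace the Brownian cost $c\sigma^2(x_0)$ by $c$. Terms $O(\eta)$ have absolute constants, while all other constants may depend on $\eta$. Observations are grouped in blocks of sizes $n_k=\lceil(1+\eta)^kA\Lambda\rceil$, $k\geq0$, where $A\geq1/\eta$ is a large constant chosen last. Since $n_{k+1}\leq(1+2\eta)n_k$,
\begin{equation}\label{E:blocks}
n_0+\dots+n_k\leq n_0+(1+2\eta)(n_0+\dots+n_{k-1}).
\end{equation}

\subsection{Simulating a Brownian motion from the experiments}

\begin{proposition}\label{P:upper}
For every $\ep>0$ there are a closed ball $B\subset\Theta$ centred at $x_0$ and a constant $C$ with the following property. For every $c$ and every Brownian procedure, there is a procedure in the original problem with
\[
R(\theta)\leq(1+\ep)R^B(\psi(\theta))+Cc\Lambda\qquad(\theta\in B).
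\]
\end{proposition}

\begin{proof}
Normalise so that $\sigma^2(x_0)=1-2\eta$. By \eqref{E:elfving}, choose $w>0$ and $B$ so that $\sigma_w^2\leq1-\eta$ on $B$. All estimates are uniform in the true parameter $\theta\in B$.

\smallskip
\noindent\underline{Step 1: an estimate of $\psi(\theta)$ from one block.} Let $n\geq A\Lambda$. Compute a pilot estimate from $\lceil\eta n\rceil$ observations, and let $\tth$ be its projection onto $B$. The variable $\zeta=\sqrt n\,|\tth-\theta|$ satisfies $\P_\theta(\zeta\geq x)\leq Ce^{-x^2/C}$. Next, perform $n$ experiments drawn independently from $w$, and set
\[
\xi_i=\nabla\psi(\tth)^TI_w(\tth)^{-1}\nabla\ell_{\tth}(u_i,Y_i),\qquad
\hat\psi=\psi(\tth)+\frac1n\sum_{i\leq n}\xi_i+\sqrt{\frac{1-\sigma_w^2(\tth)}{n}}\;N,
\]
where $N$ is an independent standard normal variable. Given $\tth$, the $\xi_i$ are i.i.d.\ with $|\xi_i|\leq Ch(u_i,Y_i)$. As a function of $\theta$, their mean vanishes at $\tth$, has gradient $\nabla\psi(\tth)$ there, and has bounded second derivatives. Similarly, their variance is Lipschitz in $\theta$. Thus, given $\tth$,
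\[
\E_\theta[\xi_i]=\psi(\theta)-\psi(\tth)+O(\zeta^2/n),\qquad\Var_\theta(\xi_i)=\sigma_w^2(\tth)+O(\zeta/\sqrt n).
\]
Put $S=\sqrt n(\hat\psi-\psi(\theta))$ and $g(z)=\E_\theta[e^{zS}\,|\,\tth]$. Expanding the cumulant generating function of $\xi_i$ and using Young's inequality, we find $b>0$ such that
\begin{equation}\label{E:mgf}
g(z)=\exp\Big(\frac{z^2}2+O\Big(\frac{\zeta^3+|z|^3}{\sqrt n}\Big)\Big)\qquad(z\in\mathbb C,\ |z|\leq2b\sqrt n).
\end{equation}
Because of the normal term, we also have $|g(x+it)|\leq g(x)e^{-\eta t^2/2}$ for real $|x|\leq b\sqrt n$ and all real $t$.

\smallskip
\noindent\underline{Step 2: domination by a normal law.} By Fourier inversion, the conditional density $q$ of $S$ satisfies $q(x)\leq(2\pi)^{-1}e^{-x^2}\int|g(x+it)|\ud t$. Use \eqref{E:mgf} for $|t|\leq n^{1/6}$, and the last bound of Step 1 for the other $t$. With $\varphi$ the standard normal density, this gives
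\begin{equation}\label{E:density}
q(x)\leq\varphi(x)\exp\Big(C_1\frac{1+\zeta^3+|x|^3}{\sqrt n}\Big)\qquad(|x|\leq b\sqrt n).
\end{equation}
Let $G=\{\max(\zeta,|S|)\leq A_0\sqrt\Lambda\}$. If first $A_0\geq1$ and then $A$ are chosen large, the tail bound for $\zeta$ and \eqref{E:mgf} with $z=\pm A_0\sqrt\Lambda$ give $\P_\theta(G^c)\leq Cc^2$. On $G$, the exponent in \eqref{E:density} is at most $\delta(1+\zeta^2+x^2)$, where $\delta=C_1A_0\sqrt{\Lambda/n}$ is small. Moreover, $\E_\theta[e^{\delta\zeta^2}]\leq e^{C\delta}$. Consequently, as measures,
\begin{equation}\label{E:dom}
\P_\theta(\hat\psi\in\cdot\,;\,G)\leq e^{C\delta}\,\mathcal N\big(\psi(\theta),1/m\big),\qquad m=(1-2\delta)n,
\end{equation}
where $C$ does not depend on $A$.

\smallskip
\noindent\underline{Step 3: joining the blocks.} Apply this construction independently with $n=n_k$, obtaining $\hat\psi_k$, $\delta_k$, $m_k$ and $G_k$. Since $\sum_k\delta_k=O(A^{-1/2})$, we can take $A$ so large that $\prod_ke^{C\delta_k}\leq1+\eta$ and $m_k\geq(1-\eta)n_k$. Build a path whose increments over consecutive intervals of lengths $m_k$ are $m_k\hat\psi_k$, interpolating with independent Brownian bridges. Run the truncation of the given Brownian procedure on this path, sampling each block only when it is needed.

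At most $C\Lambda$ blocks can be needed. On the intersection of their events $G_k$, the law of the path is at most $1+\eta$ times the law of a Brownian motion with drift $\psi(\theta)$, by \eqref{E:dom}. If the Brownian procedure stops at time $\tau$, then \eqref{E:blocks} shows that at most $(1+O(\eta))\tau+C\Lambda$ observations have been used. The complementary event has probability at most $Cc^2\Lambda$, and the total cost is bounded because of the truncation. Hence $R(\theta)\leq(1+O(\eta))R^B(\psi(\theta))+Cc\Lambda$.
\end{proof}

\subsection{Simulating the experiments from a Brownian motion}

Let $z$ attain the minimum in \eqref{E:elfving} at $x_0$. By the implicit function theorem, for $s$ near $0$ and $x\in M$ near $x_0$, the line $x+\R z$ contains a unique point $\Phi(s,x)$ near $x_0$ with $\psi(\Phi(s,x))=s$. The map $\Phi$ is a $C^3$ diffeomorphism onto a neighbourhood of $x_0$, with $\Phi(0,x)=x$ and $\partial_s\Phi(0,x_0)=z$.

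\begin{proposition}\label{P:lower}
For every $\ep>0$ there are $s_1>0$, a neighbourhood $M_0$ of $x_0$ in $M$ and a constant $C$ with the following property. For every $c$, every $x\in M_0$ and every procedure in the original problem, there is a Brownian procedure with
\[
R^B(s)\leq(1+\ep)R(\Phi(s,x))+Cc\Lambda\qquad(|s|\leq s_1).
\]
\end{proposition}

\begin{proof}
Normalise so that $\sigma^{-2}(x_0)=1-2\eta$. Fix $x$, and write $\P_s$ for $\P_{\Phi(s,x)}$.

\smallskip
\noindent\underline{Step 1: equalising the information.} If $s_1$ and $M_0$ are small, the Fisher information $i_u(s)$ about $s$ is at most $1-\eta$ for all $u$ and $|s|\leq2s_1$. By (A1), $i_u$ has two bounded derivatives. Supplement each observation from $u$ by an independent normal variable $Y'$ with variance $1$ and mean $\int_0^s\sqrt{1-i_u(y)}\ud y$, which the procedure ignores. Now every experiment has information exactly $1$ at every $s$. The first three derivatives of its log-likelihood are bounded by $h'=C(h+|Y'|)$, whose moments are bounded uniformly. Let $C_2$ bound the mean of $h'$, and decrease $s_1$ so that $8C_2s_1\leq\eta/8$.

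\smallskip
\noindent\underline{Step 2: simulating one block.} Fix the internal randomisation of the procedure and any history, and consider the next $n$ steps, sampling arbitrarily after stopping. Let $\cL(y)$, $|y|\leq2s_1$, be the log-likelihood of this block, and put $S(y)=\cL'(y)/\sqrt n$. In this step and the next, $\P_y$ denotes the conditional law of the block, and all bounds are uniform in the history and in the procedure. Define
\[
G_y=\Big\{|S(y)|\leq n^{1/10},\ \ |\cL''(y)+n|\leq n^{3/5},\ \ \sum h'\leq2C_2n\Big\}.
\]
Under $\P_y$, both $\cL'(y)$ and $\cL''(y)+n$ are sums of martingale differences with bounded conditional moments. Chebyshev's inequality therefore gives $\P_y(G_y^c)=O(n^{-1/5})$. Let
\[
\omega(t)=\sqrt{(1+\eta)/\eta}\;e^{-t^2/(2\eta)},
\]
which has mean $1$ under the standard normal law. The increments of $\cL'(y)$ have conditional variance exactly $1$. Replacing them one at a time by independent normal variables, as in Lindeberg's method, gives $\E_y[\omega(S(y))]=1+O(n^{-1/2})$. Thus
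\[
\gamma(y):=\E_y[\omega(S(y));G_y]=1+O(n^{-1/5}).
\]

The simulation is as follows. Observe $X$ over a new interval of length $m=(1+\eta)n$, and let $y\sim\mathcal N(s,1/m)$ be its increment divided by $m$. If $|y|>2s_1$, abort. Otherwise, draw the block from the probability measure $\gamma(y)^{-1}\omega(S(y))1_{G_y}\ud\P_y$. No knowledge of $s$ is used.

\smallskip
\noindent\underline{Step 3: the density of the simulated block.} We claim that, for $|s|\leq s_1$ and large $n$, the law of the simulated block on the event of no abortion is at most $(1+Cn^{-1/5})\P_s$. Its density with respect to $\P_s$ is
\[
\int_{-2s_1}^{2s_1}\sqrt{\frac m{2\pi}}\;e^{-m(y-s)^2/2+\cL(y)-\cL(s)}\,\omega(S(y))\,1_{G_y}\frac{\vd y}{\gamma(y)} .
\]
Substitute $\zeta=\sqrt n(y-s)$, and define $\rho$ by $\cL(y)-\cL(s)=S(y)\zeta+\zeta^2/2+\rho$. After completing the square, the density becomes
\begin{equation}\label{E:square}
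\frac{1+\eta}{\sqrt{2\pi\eta}}\int\exp\Big(-\frac{(\eta\zeta-S(y))^2}{2\eta}+\rho\Big)1_{G_y}\frac{\vd\zeta}{\gamma(y)} .
\end{equation}
On $G_y$, for all $|y'|\leq2s_1$,
\begin{equation}\label{E:second}
|\cL''(y')/n+1|\leq n^{-2/5}+2C_2|y'-y|\leq\eta/4 .
\end{equation}
Taylor's formula at $y$ then gives $|\rho|\leq\frac12\zeta^2(n^{-2/5}+2C_2|\zeta|n^{-1/2})\leq\eta\zeta^2/8$.

If $|\zeta|>4n^{1/10}/\eta$, then $|\eta\zeta-S(y)|\geq\frac34\eta|\zeta|$ on $G_y$, so the exponent in \eqref{E:square} is at most $-\eta\zeta^2/8$. This range contributes $O(n^{-1/5})$. In the remaining range, $\rho=O(n^{-1/5})$. We may suppose that $G_y$ holds for some $y$, so that $\cL$ is concave by \eqref{E:second}. The variable $t=\eta\zeta-S(y)$ is then an increasing function of $\zeta$, with derivative $\eta-\cL''(y)/n\geq1+\eta-n^{-2/5}$ wherever $G_y$ holds. Changing variables to $t$, we bound the contribution of this range by
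\[
\big(1+O(n^{-1/5})\big)\,\frac{1+\eta}{1+\eta-n^{-2/5}}\int\frac{e^{-t^2/(2\eta)}}{\sqrt{2\pi\eta}}\ud t=1+O(n^{-1/5}),
\]
which proves the claim.

\smallskip
\noindent\underline{Step 4: joining the blocks.} Generate the internal randomisation, and simulate blocks of sizes $n_0,n_1,\dots$ in turn. As soon as the simulated procedure has stopped, stop and copy its decision. Upon abortion, stop with any decision. For large $A$, we have $\prod_k(1+Cn_k^{-1/5})\leq1+\eta$. So the law of any finite number of blocks, on the event of no abortion in them, is at most $(1+\eta)\P_s$. If the simulated procedure stops at $\tau$, then by \eqref{E:blocks} the Brownian time used is at most $(1+O(\eta))\tau+C\Lambda$. Summing over the block in which stopping occurs, the runs without abortion contribute at most $(1+O(\eta))R(\Phi(s,x))+Cc\Lambda$ to the risk. Abortion in block $k$ has probability at most $2\exp(-s_1^2n_k/2)$ and costs at most $Cn_k$. For large $A$, these contributions add up to at most $Cc$.
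\end{proof}

\section{Exact asymptotics of the Bayes risk}\label{S:exact}

\subsection{Reduction to the Brownian problem}

We keep the setting of Section~\ref{S:compare}, and assume that there are decisions $a_+$ and $a_-$ with
\begin{equation}\label{E:loss}
L_0(s,a_+)=0\ \text{ for }s>0,\qquad L_0(s,a_-)=0\ \text{ for }s<0 .
\end{equation}
This includes one-sided tests with any bounded penalty for a wrong sign. With $a_+=a_-$, it includes tests of $\psi=0$ against $\psi\neq0$.

Let $\cS$ be the $(d-1)$-dimensional Hausdorff measure and $\cS_s$ its restriction to $\{\psi=s\}$. Our assumption on the prior is that, for some $s_0>0$,
\begin{equation}\label{E:prior}
\mu(\vd\theta)=\int f(\theta)\,\cS_s(\vd\theta)\,\nu(\vd s)\qquad\text{on }\{|\psi|\leq s_0\}.
\end{equation}
Here $f\geq0$ is a bounded Borel function that vanishes outside a compact subset of the interior of $\Theta$ and is continuous at $\cS$-almost every point of $M$. The finite measure $\nu$ on $[-s_0,s_0]$ is arbitrary: it may be atomic, singular or lopsided, and it need not have any scaling behaviour at $0$. Decreasing $s_0$, we may assume that $\nabla\psi\neq0$ wherever $|\psi|\leq s_0$ in $\Theta$. Let
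\[
v(c)=v_\nu(c)=\inf\int\E_s[L_0(s,D)+c\tau]\,\nu(\vd s)
\]
be the Bayes risk of the Brownian problem. It also satisfies \eqref{E:scale}, so $v(c\sigma^2(x))\asymp v(c)$ uniformly on $M$.

\begin{theorem}\label{T:reduction}
Assume \eqref{E:loss} and \eqref{E:prior}. For every $\ep>0$ there is a constant $C$ such that, for all small $c$,
\[
\Big|V(c)-\int_Mv\big(c\sigma^2(x)\big)f(x)\,\cS(\vd x)\Big|\leq\ep\,v(c)+Cc\Lambda .
\]
\end{theorem}

\begin{proof}
We can enclose $f$ between non-negative continuous functions $f^-\leq f\leq f^+$, compactly supported in the interior of $\Theta$, with $\int_M(f^+-f^-)\ud\cS$ arbitrarily small. As $V_\mu$ is monotone in $\mu$, we may thus assume that $f$ is continuous.

For a finite measure $\lambda$ on $\R$, let $\lambda_\eta$ be its restriction to $[-\eta,\eta]$. Then
\begin{equation}\label{E:window}
v_\lambda(c)\leq(1+\eta)v_{\lambda_\eta}(c)+Cc\Lambda .
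\end{equation}
Indeed, observe $X$ up to a time $t=C\Lambda$ such that $|X_t/t-s|<\eta/2$ with probability at least $1-c$. If $\pm X_t/t>\eta/2$, decide $a_\pm$. Otherwise, run afresh the truncation of a nearly optimal procedure for $\lambda_\eta$.

Cover $M\cap\supp f$ by open neighbourhoods $U_1,\dots,U_m$ of points $x_j\in M\cap\supp f$. We take $U_j\subset\{|\psi|<s_0\}$ so small that it lies in the ball $B$ of Proposition~\ref{P:upper} and in the set $\Phi((-s_1,s_1)\times M_0)$ of Proposition~\ref{P:lower} for the point $x_j$, and that $\sigma^2$ varies on it by a factor at most $1+\ep$. Choose continuous functions $\chi_0,\dots,\chi_m\geq0$ with sum $1$ such that $\chi_0$ vanishes near $M\cap\supp f$ and, for $j\geq1$, $\chi_j$ has compact support in $U_j$. For $j\geq1$, put
\[
\beta_j=\int_M\chi_jf\ud\cS,\qquad v_j=v\big(c\sigma^2(x_j)\big).
\]
By \eqref{E:scale}, $\sum_j\beta_jv_j$ is within a factor $1+\ep$ of the integral in the theorem. Below, $\eta>0$ is small and is chosen after the $\chi_j$.

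\smallskip
\noindent\underline{Upper bound.} The function $|\psi|$ is bounded away from zero on the support of $\chi_0^\eta\mu$. Deciding by the sign of $\psi$ at a pilot estimate gives $V_{\chi_0^\eta\mu}(c)\leq Cc\Lambda$. For $j\geq1$, the image of $\chi_j^\eta\mu$ under $\psi$ is $F_j\nu$, where $F_j(s)=\int\chi_j^\eta f\ud\cS_s$. By Proposition~\ref{P:upper} and \eqref{E:window},
\[
V_{\chi_j^\eta\mu}(c)\leq(1+\ep)(1+\eta)\Big(\sup_{|s|\leq\eta}F_j(s)\Big)v_j+Cc\Lambda .
\]
The supremum tends to $\beta_j$ as $\eta\to0$.

\smallskip
\noindent\underline{Lower bound.} For $j\geq1$, the measure $\chi_j\mu$ is the image under $\Phi$ of $g(s,x)\nu(\vd s)\cS(\vd x)$. Here $g$ is $(\chi_jf)\circ\Phi$ times the Jacobian of $\Phi(s,\cdot)$, so it is continuous and $g(0,x)=\chi_j(x)f(x)$. For any procedure, Proposition~\ref{P:lower} and \eqref{E:window} give
\begin{align*}
\int R\,\chi_j\ud\mu&\geq\int_{M_0}\Big(\inf_{|s|\leq\eta}g(s,x)\Big)\int R(\Phi(s,x))\,\nu_\eta(\vd s)\,\cS(\vd x)\\
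&\geq\frac{v_j}{(1+\ep)(1+\eta)}\int_{M_0}\inf_{|s|\leq\eta}g(s,x)\,\cS(\vd x)-Cc\Lambda .
\end{align*}
The last integral tends to $\beta_j$ as $\eta\to0$.

\smallskip
For sufficiently small $\eta$, Lemma~\ref{L:local} now gives the assertion with $\ep$ replaced by a fixed multiple of $\ep$, which is enough.
\end{proof}

Combining the two regimes removes the error term.

\begin{theorem}\label{T:dichotomy}
Assume \eqref{E:loss} and \eqref{E:prior} with $\int_Mf\ud\cS>0$, and let $J$ be given by \eqref{E:J}. Then, as $c\to0$, the following holds.
\begin{enumerate}
\item If $\int J^{-1}\ud\mu<\infty$, then $V(c)\sim c\log(1/c)\int J^{-1}\ud\mu$.
\item If $\int J^{-1}\ud\mu=\infty$, then $V(c)\sim\int_Mv(c\sigma^2(x))f(x)\,\cS(\vd x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{T:log}. In the second case, the same theorem gives $c\Lambda=o(V(c))$. The integral over $M$ is of order $v(c)$, so the claim follows from Theorem~\ref{T:reduction}.
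\end{proof}

\begin{remark}
The proof describes a procedure that is optimal up to any prescribed factor $1+\ep$ in the second case. First locate $\theta$ roughly. If it is near a point $x\in M$, use a nearly optimal Elfving design for $x$, turn the one-step estimates of $\psi$ into a path, and stop this path by a Brownian rule for the cost $c\sigma^2(x)$. For the one-sided $0$-$1$ loss, the optimal Brownian rule is the one found in \cite{EV}.
\end{remark}

\subsection{Priors with a power profile}

For $0<\alpha<2$ and $\beta\geq0$, define
\[
K_{\alpha,\beta}=\lim_{r\to\infty}\ \inf\int_{-r}^r\Big(|s|^\beta\,\P_s(\text{wrong sign})+\E_s[\tau]\Big)|s|^{\alpha-1}\ud s,
\]
the infimum being over Brownian tests of the sign of $s$. The limit is increasing and positive. The constant $K:=K_{1,0}$ belongs to Bather's problem \cite{B} with a flat prior, and $K_{1,1}$ to Chernoff's \cite{C61}.

\begin{lemma}\label{L:finite}
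There is a Brownian test for which the integral above, taken over $\R$, is finite. In particular, $K_{\alpha,\beta}<\infty$.
\end{lemma}

\begin{proof}
Choose $0<q<q'<1/2$ with $1/(1-q)>\alpha$. Let $\tau=1\wedge\inf\{t>0:|X_t|\geq t^q\}$, and decide by the sign of $X_\tau$. By symmetry, and since $\tau\leq1$, only $s\geq1$ needs attention. For $t\geq(2/s)^{1/(1-q)}$ we have $\P_s(\tau>t)\leq e^{-s^2t/8}$, so $\E_s[\tau]\leq Cs^{-1/(1-q)}$. With $\gamma=(q'-q)/(1-q)$, we have $t^q+st\geq s^\gamma t^{q'}$. An error therefore implies $\sup_{t\leq1}|W_t|/t^{q'}\geq s^\gamma$, and this supremum has moments of all orders.
\end{proof}

\begin{corollary}\label{C:power}
Assume \eqref{E:prior} with $\nu(\vd s)=|s|^{\alpha-1}\vd s$, and let the loss for a wrong sign be $|\psi|^\beta\wedge1$. Then, with $p=(\alpha+\beta)/(2+\beta)$,
\[
\lim_{c\to0}c^{-p}\,V(c)=K_{\alpha,\beta}\int_M\sigma^{2p}f\ud\cS .
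\]
\end{corollary}

\begin{proof}
We may take $s_0\leq1$. Measuring the drift in units of $c^{1/(2+\beta)}$ and time in units of $c^{-2/(2+\beta)}$ shows that $c^{-p}v(c)\to K_{\alpha,\beta}$. Since $p<1$, Theorem~\ref{T:reduction} gives the result.
\end{proof}

\subsection{Several hypotheses and the perimeter formula}

Let $\psi_1,\dots,\psi_m\in C^3(O)$ have non-vanishing gradients on their zero sets $M_1,\dots,M_m$ in $\Theta$, and assume that $\cS(M_i\cap M_j)=0$ for $i\neq j$. Suppose that the true hypothesis is determined by the signs of the $\psi_j(\theta)$, and consider the $0$-$1$ loss. Let $\Sigma$ be the set of points that lie on exactly one $M_j$ and across which the true hypothesis changes, and let $n(x)$ be a unit normal to $\Sigma$.

\begin{theorem}\label{T:perimeter}
Suppose that $\mu$ has a bounded density $f$ which is compactly supported in the interior of $\Theta$ and continuous at $\cS$-almost every point of $\bigcup_jM_j$. Then
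\begin{equation}\label{E:perimeter}
\lim_{c\to0}\frac{V(c)}{\sqrt c}=K\Per,\qquad\text{where }\Per=\int_\Sigma\|n(x)\|_x\,f(x)\,\cS(\vd x).
\end{equation}
\end{theorem}

\begin{proof}
By the coarea formula, \eqref{E:prior} holds for $\psi=\psi_j$ with $\nu$ the Lebesgue measure and with $f/|\nabla\psi_j|$ in place of $f$. For a test of the sign of a single $\psi_j$, the claim is thus Corollary~\ref{C:power} with $(\alpha,\beta)=(1,0)$.

In general, take a partition of unity in which $\chi_0$ is supported in a small neighbourhood of $\bigcup_{i\neq j}(M_i\cap M_j)$, and every other $\chi_k$ is supported in an open ball meeting at most one $M_j$. Let $\eta$ be small. For $k\geq1$, the problems with the priors $\chi_k\mu$ and $\chi_k^\eta\mu$ are either trivial or reduce to testing the sign of one $\psi_j$, so \eqref{E:perimeter} holds for them. For the prior $\chi_0^\eta\mu$, testing the $m$ signs one after another gives
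\[
\limsup_{c\to0}c^{-1/2}\,V_{\chi_0^\eta\mu}(c)\leq C\sum_j\int_{M_j}\chi_0^\eta\ud\cS .
\]
The right-hand side can be made arbitrarily small, because the intersections are compact and $\cS$-null. Lemma~\ref{L:local} completes the proof.
\end{proof}

The result can be restated with a constraint in place of a cost. Let $N(\delta)$ be the infimum of $\int\E_\theta[\tau]\,\mu(\vd\theta)$ over the procedures whose prior-averaged error probability is at most $\delta$.

\begin{corollary}\label{C:confidence}
If \eqref{E:perimeter} holds with $\Per>0$, then $N(\delta)\sim K^2\Per^2/(4\delta)$ as $\delta\to0$.
\end{corollary}

\begin{proof}
Write $P=K\Per$. The inequality $\delta+cN(\delta)\geq V(c)$ with $c=(2\delta/P)^2$ gives the lower bound. Conversely, take procedures with error probabilities $e_c$ and mean sample sizes $N_c$ such that $e_c+cN_c\sim P\sqrt c$. Since $e_c+\lambda cN_c\geq V(\lambda c)$, every limit point $x$ of $\sqrt cN_c$ satisfies $P+(\lambda-1)x\geq P\sqrt\lambda$ for all $\lambda>0$. This forces $x=P/2$. Thus $N_c\sim P/(2\sqrt c)$ and $e_c\sim P\sqrt c/2$, and it remains to take $c=(1-\ep)(2\delta/P)^2$ and let $\ep\to0$.
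\end{proof}

\section{Selecting the best of several normal populations}\label{S:normal}

We end with the problem studied in \cite{JKY} and \cite{HHT}, in which the parameter set is not compact. There are $d\geq2$ populations $\mathcal N(\theta_i,\varsigma_i^2)$ with known variances. An experiment samples one population, and the aim is to name the largest mean under the $0$-$1$ loss. The prior is any non-degenerate normal law on $\R^d$, with density $f$.

Here $\|n\|_x=\sum_i\varsigma_i|n_i|$. Hence
\[
\Per=\sum_{i<j}\frac{\varsigma_i+\varsigma_j}{\sqrt2}\int_{\{\theta_i=\theta_j=\max_k\theta_k\}}f\ud\cS .
\]
If the means are independent, with densities $f_i$ and distribution functions $F_i$, this equals
\[
\sum_{i<j}(\varsigma_i+\varsigma_j)\int_\R f_i(x)f_j(x)\prod_{k\neq i,j}F_k(x)\ud x .
\]

\begin{theorem}
In this problem, $V(c)\sim K\sqrt c\,\Per$ as $c\to0$, and $N(\delta)\sim K^2\Per^2/(4\delta)$ as $\delta\to0$.
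\end{theorem}

\begin{proof}
Let $\chi:\R^d\to[0,1]$ be continuous, compactly supported and equal to $1$ on $\{|\theta|\leq r+1\}$, and let $\eta<1$. The proof of Lemma~\ref{L:local} applies on $\R^d$ to the partition $\{\chi,1-\chi\}$, with the sample means as the pilot estimate. Theorem~\ref{T:perimeter}, with the functions $\theta_i-\theta_j$, applies to $\chi\mu$ and $\chi^\eta\mu$. Both perimeters tend to $\Per$ as $r\to\infty$.

It remains to treat the restriction $\mu'$ of $\mu$ to $\{|\theta|\geq r\}$, which dominates $(1-\chi)^\eta\mu$. For each pair $i<j$, the normalised differences of paired observations, interpolated by Brownian bridges, form a Brownian motion with drift $s=(\theta_i-\theta_j)/(\varsigma_i^2+\varsigma_j^2)^{1/2}$. Test its sign by the test of Lemma~\ref{L:finite} for $(\alpha,\beta)=(1,0)$, with time measured in units of $1/c$. The risk of this test, integrated against $\vd s$ over $\R$, is $O(\sqrt c)$, and rounding the time up to an integer costs at most $2c$. The signs determine the best population. So, with $g_{ij}$ the density of $s$ under $\mu'$,
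\[
V_{\mu'}(c)\leq C\sqrt c\,\max_{i<j}\sup_sg_{ij}(s)+Cc,
\]
where $C$ does not depend on $r$. The suprema tend to $0$ as $r\to\infty$, which proves the first claim. The second follows from it by the proof of Corollary~\ref{C:confidence}.
\end{proof}

\end{document}
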